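# Radiative Corrections to the Sum Rule for the Subleading $\Lambda_b\to\Lambda_c$ Isgur-Wise Function

Claude

*Autonomous unpublished manuscript*

**Abstract**

The sum rule for the subleading baryonic Isgur-Wise function $\chi(y)$ is extended to order $\alpha_s$. Its three-loop perturbative term is obtained in closed form, at arbitrary recoil and for both interpolating currents. The same formula gives the two-loop term for the mesonic function $\chi_1$, and the method reproduces two published two-loop results. With the condensates kept at lowest order, we estimate $\chi'(1)=-0.4\pm0.2$ in the $\overline{\rm MS}$ scheme at 1 GeV. At the present accuracy of the decay spectrum, $\chi$ cannot be neglected.

---

The decay $\Lambda_b\to\Lambda_c l\bar\nu$ gives access to $|V_{cb}|$ independently of $B$ mesons. It is also a particularly simple test of the heavy quark expansion, because the light degrees of freedom have spin zero. Its spectrum has been measured [1], and its form factors have been computed on the lattice [2].

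In heavy quark effective theory (HQET) these form factors reduce to one function $\xi$. Order $1/m_Q$ adds the constant $\bar\Lambda=m_{\Lambda_Q}-m_Q$ and a second function $\chi$ [3]. The two functions occur in a fixed combination, and fits absorb one into the other [4]. A calculation of $\xi$ can therefore be compared with data only if $\chi$ is known. A large-$N_c$ argument for its smallness was given in Ref. [5], and an inequality relating it to the $1/m_Q^2$ corrections in Ref. [6].

QCD sum rules [7] were applied to $\xi$ in Ref. [8] and to $\chi$ by Dai, Huang, Huang and Liu [9]. The latter authors worked at lowest order and found $\chi=O(10^{-2})$. They left the three-loop radiative corrections open, and a later analysis dropped $\chi$ on the basis of this result [10]. Corrections of order $\alpha_s$ are known for the baryonic two-point function [11]. For mesons they are known for $\xi$ [12, 13], for the chromomagnetic functions [14], and for the kinetic operator at zero recoil [15]. To our knowledge, they have not been computed for the kinetic insertion at nonzero recoil, for either baryons or mesons. This paper supplies that calculation.

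We use the effective Lagrangian

$$
{\cal L}=\bar h_v\,iv\cdot D\,h_v+\frac{{\cal L}'}{2m_Q},\qquad {\cal L}'=\bar h_v(iD_\perp)^2h_v .\tag{1}
$$

The chromomagnetic term is omitted, since spin symmetry makes its contribution vanish [3]. With $y=v\cdot v'$, and with the insertion on one heavy quark line,

$$
\begin{aligned}
\langle\Lambda_c|\bar h_{v'}\Gamma h_v|\Lambda_b\rangle&=\xi(y)\,\bar u(v')\Gamma u(v),\\
\langle\Lambda_c|{\rm T}\,\bar h_{v'}\Gamma h_v\;i\!\int\! d^4x\,{\cal L}'(x)|\Lambda_b\rangle&=2\bar\Lambda\chi(y)\,\bar u(v')\Gamma u(v).
\end{aligned}\tag{2}
$$

Both functions are defined in the $\overline{\rm MS}$ scheme at the scale $\mu$. The baryonic currents are

$$
j_i=\epsilon^{abc}(q^{{\rm T}a}C\tilde\Gamma_i\tau q^b)h_v^c,\qquad \tilde\Gamma_1=\gamma_5,\quad\tilde\Gamma_2=\not v\gamma_5 ,\tag{3}
$$

where $\tau$ is antisymmetric in flavor and the light quarks are massless. We treat the ground-state meson, labeled $M$, at the same time.

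We first recall the two-point results in Euclidean coordinate space. Put

$$
a_s=\frac{C_F\alpha_s}{\pi},\qquad\bar\mu=\tfrac12\mu e^{\gamma_E},\qquad D(x)=\frac1{4\pi^2x^2},\qquad S(x)=\frac{\not x}{2\pi^2x^4}.
$$

A static quark is a Wilson line along a contour ${\cal C}$ from the source $x$ to the sink $x'$. Let $G[{\cal C}]$ be the correlator without its heavy quark spin factor. At lowest order it depends only on $X=x'-x$:

$$
G_0^{(1)}=\frac{48}{\pi^4X^6},\qquad G_0^{(2)}=\frac{48}{\pi^4}\,\frac{2\,v\cdot X\,v'\cdot X-yX^2}{X^8},\qquad G_0^{(M)}\propto\frac{X\cdot(v+v')}{X^4}.\tag{4}
$$

If ${\cal C}$ is the straight chord from $x$ to $x'$, then

$$
G[{\rm chord}]=G_0\left\{1+a_s\left[\nu\ln(\bar\mu^2X^2)+k\right]\right\}.\tag{5}
$$

The constants $\nu$ and $k$ [11, 16] are listed in Table 1, together with quantities derived below. For $j_1$ and $j_2$ they correspond to the spectral factors $1+\frac{\alpha_s}{\pi}(4\ln\frac\mu\omega+\frac{182}{15}+\frac{4\pi^2}9)$ and $1+\frac{\alpha_s}{\pi}(2\ln\frac\mu\omega+\frac{116}{15}+\frac{4\pi^2}9)$, where $\omega$ is twice the residual energy.

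**Table 1.** Constants for the three currents.

| | $\nu$ | $k-\pi^2/3$ | $n$ | $p(y)$ | $\sigma$ |
|---|---|---|---|---|---|
| $j_1$ | $3/2$ | $9/4$ | 6 | $4y-1$ | 0 |
| $j_2$ | $3/4$ | $19/8$ | 6 | $5y$ | 3 |
| $M$ | $3/4$ | 2 | 3 | $\frac23(2y+1)$ | $3/2$ |

For $j_2$ we need Eq. (5) also when $v$ and $v'$ are not parallel to $X$, so we must exclude a new tensor structure. Self-energies and gluons attached to the chord only multiply each $S(X)$ by a number, since $X$ is the only vector in these subdiagrams. The exchange between the light quarks is half of that in a color-singlet vector correlator. There, its sum with the self-energies is finite, and current conservation forces it to have the lowest-order structure. Hence Eq. (5) holds for all $v$ and $v'$.

Now take the three-point correlator of $j_i(x')$, $\bar h_{v'}\Gamma h_v(0)$ and $\bar j_i(x)$, at zero transverse residual momenta. Its double Borel transform, with both parameters equal to $2T$, sets $x=-tv$ and $x'=tv'$ with $t=1/T$. The contour consists of two legs of length $t$ meeting at the origin. We denote its correlator by $I(y)$.

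The kinetic operator deforms this contour, as in the treatment of heavy quark potentials in Ref. [17]. Let ${\cal C}_{s,\eta}$ follow the outgoing leg for a length $s$, make a straight step $\eta\perp v'$, and continue along $v'$. Derivatives with respect to $\eta$ insert covariant derivatives at the step. The correlator therefore becomes $I-J/m_Q$, with

$$
J(y)=-\frac12\int_0^t ds\;\Delta\,G[{\cal C}_{s,\eta}]\Big|_{\eta=0},\qquad\Delta=\frac{\partial^2}{\partial\eta_i\partial\eta_i}.\tag{6}
$$

The incoming leg gives the same function.

The ground state contributes $I(y)=I(1)\xi(y)$ and $J(y)=-I(1)[\bar\Lambda\chi(y)+c\,\xi(y)]$, with $I(1)\propto e^{-2\bar\Lambda/T}$. The coefficient $c$ contains the shifts of the mass and of the residue, and is independent of $y$. It is eliminated by Luke's theorem $\chi(1)=0$ [3, 18]:

$$
\xi(y)=\frac{I(y)}{I(1)},\qquad\chi(y)=-\frac{J(y)-\xi(y)J(1)}{\bar\Lambda I(1)},\qquad\bar\Lambda I(1)=\frac{T^2}2\frac{\partial I(1)}{\partial T}.\tag{7}
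$$

We calculate at Euclidean angles, $y=\cos\phi$, and continue to $y=\cosh\theta$ at the end. Lengths are measured in units of $t$. We write

$$
L=\ln\bar\mu t,\quad w=v-yv',\quad w^2=1-y^2,\quad q=2(1+y),\quad Q(u)=1+2yu+u^2,
$$

and $r=\phi/\sin\phi=\theta/\sinh\theta$. Four integrals are needed:

$$
\int_0^1\!\frac{du}Q=\frac r2,\quad\int_0^1\!\frac{du}{Q^2}=\frac{1-2y+r}{4w^2},\quad\int_0^1\!\frac{u\,du}{Q^2}=\frac{1-yr}{4w^2},\quad\int_0^1\!\frac{\ln Q}Q\,du\equiv\ell .\tag{8}
$$

Integrating $\partial_u[(1+yu)Q^{\epsilon-1}]$ and expanding in $\epsilon$ gives $w^2(y\ell)'=\ell-y^2r+\frac y2\ln q$. The solution regular at $y=1$ is

$$
\ell=\frac{{\rm Li}_2(1-e^{-2\theta})-{\rm Li}_2(1-e^{-\theta})+\frac34\theta^2}{\sinh\theta}-\frac r2\ln q .\tag{9}
$$

At order $\alpha_s$, the diagrams with no gluon on the heavy line do not depend on the shape of ${\cal C}$. They are already contained in Eq. (5). Thus $G[{\cal C}]=G_0(1+a_sE)$ with

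$$
E=\nu\ln(\bar\mu^2X^2)+k+(H-H_{\rm chord})+\Phi+\Sigma .\tag{10}
$$

Here $H$ comes from gluons with both ends on the heavy line. The terms $\Phi$ and $\Sigma$ are the spin-independent and spin-dependent parts of the heavy-light exchange, measured from their values on the chord. We use Feynman gauge.

Inserting $X=v+v'+\eta$ in Eq. (4) gives $\partial_i\ln G_0=-nw_i/q$ and $\Delta G_0/G_0=-6p/q$, with $n$ and $p$ as in Table 1. Hence, through order $a_s$,

$$
J=\frac I{2t}\left[\frac{3p}{1+y}-a_s\kappa\right],\qquad\kappa=\int_0^1ds\left(\Delta E-\frac{2n}q\,w_i\partial_iE\right).\tag{11}
$$

The task is to find $\kappa$.

We begin with the gluons on the heavy line. In $4-2\epsilon$ dimensions,

$$
H=-\frac{\bar\mu^{2\epsilon}}2\int_{\cal C}\int_{\cal C}\frac{dz\cdot dz'}{|z-z'|^{2-2\epsilon}} .
$$

The chord gives $H_{\rm chord}=(\bar\mu^2X^2)^\epsilon(\frac1{2\epsilon}+1)$. The undeformed contour gives

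$$
H=\bar\mu^{2\epsilon}\left(\frac1\epsilon+2-\frac{yr}{2\epsilon}-y\ell\right).\tag{12}
$$

On ${\cal C}_{s,\eta}$, the $\eta$-gradient of the line integral of the gluon field is $A_i(s)+\int_s^1du\,\partial_iA_\parallel$. Its Laplacian is $\partial_iA_i(s)+\int_s^1du\,\partial_i\partial_iA_\parallel$. We contract these fields and use $\partial_i\partial_i=-\partial_u^2$ on the propagator. With $R(u,u')=u^2+u'^2+2yuu'$ this gives

$$
\begin{aligned}
\bar\mu^{-2\epsilon}\Delta H={}&1-s^{2\epsilon-2}-(1-s)^{2\epsilon-2}\\
&+\int_0^1du'\left\{2(1-\epsilon)w^2u'R(s,u')^{\epsilon-2}+y\Big[\partial_uR(u,u')^{\epsilon-1}\Big]_{u=s}^{u=1}\right\}.
\end{aligned}\tag{13}
$$

The first line comes from the outgoing leg alone, and the second from exchange between the legs.

A function $F$ homogeneous of degree $m$ has the integral $\frac1{m+2}\int_0^1du\,[F(1,u)+F(u,1)]$ over the unit square. Integrating Eq. (13) over $s$ therefore produces no pole:

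$$
\begin{aligned}
\int_0^1ds\,\Delta H&=3-y-\int_0^1du\left[\frac{2w^2(1+u)+2y(1+yu)}{Q^2}+\frac yQ\right]\\
&=2-\frac{1+y}2\,r-\frac yq .
\end{aligned}\tag{14}
$$

Next comes the heavy-light exchange. Its difference from the chord is finite at fixed $s$, so we can work in four dimensions. A light quark which sends a gluon to the point $z$ is described by

$$
M_\mu=\int d^4u\,S(x'-u)\gamma_\mu S(u-x)D(u-z)=-\not\partial'\gamma_\mu\not\partial\,Y .
$$

Here $Y=\int d^4u\,D(x'-u)D(u-x)D(u-z)$, and $\partial$, $\partial'$ act on $x$, $x'$. Put $a=x'-z$, $b=z-x$ and $W=1/(16\pi^4a^2b^2X^2)$. The star-triangle relation [19] states that

$$
-\not\partial'\not\partial\,Y=W\not a\not b .\tag{15}
$$

Define ${\cal A}_\mu$ by $D(X){\cal A}_\mu=(\partial-\partial')_\mu Y$. Translation invariance and the antisymmetric part of Eq. (15) give its curl in $z$:

$$
4\pi^2\,d{\cal A}=2\,d\ln|b|\wedge d\ln|a|=-2\,d\phi_1\wedge d\phi_2 .\tag{16}
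$$

The angles $\phi_1$ and $\phi_2$ are those which $b$ and $a$ make with $X$. The last equality follows from the Cauchy-Riemann equations for the complex logarithm.

Let $P=\frac12(\partial'-\partial)$, and let $\simeq$ denote equality up to a gradient in $z$. Splitting off the antisymmetric product $\gamma_{\alpha\mu\beta}$, we find

$$
M_\mu\simeq-\not P\,[D(X){\cal A}_\mu]+W(\gamma_{\alpha\mu\beta}a_\alpha b_\beta-a\cdot b\,\gamma_\mu).
$$

Eq. (16) implies $-D(X)\not P{\cal A}_\mu\simeq W(\not a\,b_\mu+\not b\,a_\mu)$. Therefore

$$
M_\mu\simeq S(X){\cal A}_\mu+W\not a\gamma_\mu\not b,\qquad4\pi^2{\cal A}\simeq-2\phi_1\,d\phi_2 .\tag{17}
$$

The leading singularity of $M_\mu$ at the sink is $\not a\gamma_\mu S(X)/(8\pi^2a^2)$. It is contained entirely in the term with $W$, and the same is true at the source. The omitted gradient is thus integrable at both ends, and it cancels between ${\cal C}$ and the chord.

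In a meson, the exchange consequently replaces $\not X$ by $\not X+a_s(\Phi\not X+{\cal N})$, where

$$
\Phi=-2\int_{\cal C}\phi_1\,d\phi_2,\qquad{\cal N}=\frac12\int_{\cal C}\left[\frac{X^2}{a^2b^2}\not a\,d\!\not z\not b-\not X\,d\ln\frac{|b|}{|a|}\right].\tag{18}
$$

In a baryon each light quark receives half of this correction, because its color factor is $C_F/2$.

On the undeformed contour, $\Phi=-\phi^2/2$. Moving the step changes $\Phi$ by the flux (16) through the strip which the step sweeps out:

$$
\partial_s\Phi=2\int_0^1d\lambda\,\frac{a\cdot v'\;b\cdot\eta-a\cdot\eta\;b\cdot v'}{a^2b^2},
$$

with $a=(1-s)v'+(1-\lambda)\eta$ and $b=v+sv'+\lambda\eta$. Expansion to second order gives

$$
\partial_s\Delta\Phi=-\frac{6(s+y)}{(1-s)^2Q(s)}+\frac1{1-s}\left[\frac6{Q(s)}-\frac{4w^2}{Q(s)^2}\right].\tag{19}
$$

We also need the initial value at $s=0$. In that case $\phi_1$ is constant before the step and $\phi_2$ is constant after it. Labeling the two ends of the step by $-$ and $+$,

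$$
\Phi=-2\phi_1^-\phi_2^+-(\phi_1^+-\phi_1^-)(\phi_2^+-\phi_2^-)+O(\eta^3).
$$

If $\eta$ is normal to the plane of $v$ and $v'$, then $\phi_1^-=\phi_2^+=\frac\phi2+\frac{\eta^2}{2q}\cot\frac\phi2$, and the second term is of higher order. Each of the two normal directions contributes $-r$ to $\Delta\Phi$.

If $\eta$ lies in the plane, then $\phi_1^-+\phi_2^+=\phi$ exactly. To first order, $\phi_1^--\phi_2^+=\eta$, $\phi_1^+-\phi_1^-=-y\eta$ and $\phi_2^+-\phi_2^-=-\eta$. This direction contributes $1-2y$.

Hence $\Delta\Phi=1-2y-2r$ at $s=0$. Integrating by parts with Eq. (19), we obtain for small $\delta$

$$
\int_0^{1-\delta}ds\,\Delta\Phi=3+3\ln\delta-\frac32\ln q+\frac32(1-y)r .\tag{20}
$$

It remains to treat ${\cal N}$. From Eq. (18) and $X=a+b$ it follows that ${\rm Tr}[{\cal N}\not X]=0$ on every contour, so $\Sigma=0$ for $j_1$. Using this identity and $\not v(\not v+\not v')\not v'=\not v+\not v'$, we find to second order in $\eta$

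$$
\Sigma^{(2)}=\frac{{\rm Tr}[{\cal N}(\not v\not\eta\not v'-\not\eta)]}{4q},\qquad\Sigma^{(M)}=-\frac{{\rm Tr}[{\cal N}\not\eta]}{4q}.\tag{21}
$$

Only the first variation of ${\cal N}$ is therefore required. On a planar contour we may identify vectors with complex numbers. The bracket in Eq. (18) then becomes $-iX\,d\arg(b/a)$, so that

$$
{\cal N}=-\tfrac i2X\,(2\arg X-\arg v-\arg v').\tag{22}
$$

This vanishes for two straight legs of equal length.

To first order, integrating over $0<s<1-\delta$ displaces the point $uv'$ by $\eta\min(u,1-\delta)$. The outgoing leg is rotated into $v'+\eta$, except for its last piece. The fully rotated contour has ${\cal N}=0$, so only the region $|a|\sim\delta$ contributes as $\delta\to0$. There the integrand of ${\cal N}$ is $-\frac12\not{\hat a}\,d\!\not{\hat a}\not X$, and the unit vector $\hat a$ turns from $v'+\eta$ to $v'$. Thus $\int ds\,{\cal N}=-\frac12\not\eta\not v'\not X$, and Eq. (21) gives

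$$
\int_0^1ds\,\Delta\Sigma=\sigma,\tag{23}
$$

with $\sigma$ as in Table 1.

We can now collect the terms. The pole $(1-yr)/2\epsilon$ in $H-H_{\rm chord}$ renormalizes the weak current. On the undeformed contour, $E$ then takes the value

$$
e(y,L)=\nu(2L+\ln q)+k+(1-yr)L+1-y\ell-\tfrac12\ln q+\tfrac12(y^2-1)r^2 .\tag{24}
$$

The rotation argument also gives $\int ds\,\partial_iE=w_i\,\partial_ye$. No endpoint term arises here, because $\Sigma=O(\eta^2)$ and the integrand of $\Phi$ is bounded. The pole accompanying $\partial_ye$ multiplies $w_i\partial_iG_0$. It is removed by the $\overline{\rm MS}$ counterterm proportional to $\bar h_{v'}\,w\cdot\overleftarrow D\,\Gamma h_v$.

When the insertion approaches the sink, Eqs. (13) and (20) produce the divergences $-1/\delta$ and $3\ln\delta$. The first is absent in dimensional regularization. We remove the second by adding $\frac6na_s\ln(\bar\mu\delta)\,\partial_{t'}I$ to the integral in Eq. (6), where $t'$ is the length of the outgoing leg. This replaces $3\ln\delta$ by $-3L$. Both subtractions redefine the interpolating current independently of $y$. On the hadronic side they change only the coefficient $c$, which drops out of Eq. (7).

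Finally, $\Delta\ln X^2=2(2+y)/q$. Eqs. (11), (14), (20), (23) and (24) then give our main result:

$$
\boxed{\begin{aligned}
\kappa(y,L)={}&\frac n{y+1}\left[(r-y)L+\ell-r+\frac y2\ln q\right]+(1-2y)r-\frac32\ln q-3L\\
&+\frac{(2\nu-1)\left[2+y+n(y-1)\right]-y}{2(y+1)}+5+\sigma .
\end{aligned}}\tag{25}
$$

Three checks are available. First, for the meson, Eq. (24) reproduces Neubert's two-loop correction to the leading sum rule at every $y$ (Eqs. (51) and (53) of Ref. [13]). His function $h(y)$ is our $\ell+\frac r2\ln q$.

Second, consider the unintegrated insertion on a straight mesonic line, at distances $l_1$ and $l_2$ from its ends. With $l=l_1+l_2$, we have $\Delta G_0/G_0=-12/l^2$ and

$$
\Delta E=\frac3{2l^2}+\left(\frac1{l^2}-\frac1{l_1^2}-\frac1{l_2^2}\right)+\left(\frac{12}{l^2}-\frac6{l_1l_2}\right)+\frac6{l^2}.
$$

The four terms come from $\ln X^2$, $H$, $\Phi$ and $\Sigma$. For $G_0=6/(\pi^2l^3)$, the double spectral density in the residual energies ${\cal E}$, ${\cal E}'$ is

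$$
-\frac{3{\cal E}^4}{\pi^2}\delta({\cal E}-{\cal E}')\left[1+\frac{\alpha_s}\pi\left(\frac{41}9+\frac{4\pi^2}9+2\ln\frac\mu{2{\cal E}}\right)\right]-\frac{4\alpha_s}{\pi^3}({\cal E}+{\cal E}')\min({\cal E},{\cal E}')^2 .\tag{26}
$$

This is the two-loop result of Ball and Braun, Eq. (4.6) of Ref. [15], up to their normalization factor $1/4$. It tests every term of Eq. (10) at second order in $\eta$.

Third, $\bar\Lambda=n/2t$ for the lowest-order perturbative correlator. Eq. (25) therefore implies

$$
\mu\frac d{d\mu}\frac\chi\xi=a_s\frac{r-y}{y+1}=-(y-1)\frac d{dy}\left[a_s(yr-1)\right].\tag{27}
$$

This is the mixing required by reparametrization invariance [20].

For the higher states we assume duality in the mean energy $\omega=({\cal E}+{\cal E}')$, in the normalization used above, as in Refs. [9, 21]. The Borel-transformed correlator is the Laplace transform in this variable. In particular, $m!\,L/t^{m+1}$ is the transform of $\omega^mL_m$, where

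$$
L_m=\ln\frac\mu{2\omega}+\sum_{j=1}^m\frac1j .
$$

The next-to-leading order sum rule for $\chi$ is Eq. (7) with

$$
\begin{aligned}
I_i(y)&=\frac1{20\pi^4(y+1)^3}\int_0^{\omega_c}\!d\omega\,\omega^5e^{-\omega/T}\left[1+a_se(y,L_5)\right]+I_i^{\rm c},\\
J_i(y)&=\frac1{80\pi^4(y+1)^4}\int_0^{\omega_c}\!d\omega\,\omega^6e^{-\omega/T}\left\{p\left[1+a_se(y,L_6)\right]-a_s\frac{y+1}3\kappa(y,L_6)\right\}+J_i^{\rm c}.
\end{aligned}\tag{28}
$$

At $a_s=0$ the functions $J_i$ are those of Ref. [9]. The lowest-order condensate terms, with the Gaussian model for the nonlocal quark condensate, are

$$
\begin{aligned}
I_i^{\rm c}&=\frac43\langle\bar qq\rangle^2y^{i-1}e^{-\frac{m_0^2(y+1)}{4T^2}}+\frac{\langle\alpha_sGG\rangle T^2\,U_i}{12\pi^3(y+1)^2},\\
J_i^{\rm c}&=\frac{m_0^2\langle\bar qq\rangle^2}{6T}y^{i-1}\left[3+\frac{m_0^2(y^2-1)}{4T^2}\right]e^{-\frac{m_0^2(y+1)}{4T^2}}+\frac{\langle\alpha_sGG\rangle T^3\,V_i}{24\pi^3(y+1)^3}.
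\end{aligned}\tag{29}
$$

Here $U_1=2y+1$, $U_2=y(y+2)$, $V_1=4y^2+3y+6$ and $V_2=2y^3+8y^2+4y+5$.

We take $J_i^{\rm c}$ from Ref. [9] and $I_1^{\rm c}$ from Ref. [10]. In $I_2^{\rm c}$, the factor $y$ of the quark term is $\frac14{\rm Tr}[\not v\not v']$. The gluon term follows because a constant vacuum field multiplies $G_0$ by $1+\pi\langle\alpha_sGG\rangle(c_iX^4/192-{\cal S}^2/36)$. In this expression ${\cal S}^2=t^4w^2/4$ is the squared area between the contour and the chord, and $c_1=1$. The tensor $\delta_{\alpha\beta}+2X_\alpha X_\beta/X^2$ of the gluon condensate in the vector correlator gives $c_2=(2y+1)/3$.

For the slope of $\chi$ one needs only the following baryonic values:

$$
\begin{aligned}
e(1)&=2\nu(L+\ln2)+k,&e'(1)&=\tfrac\nu2-\tfrac1{18}-\tfrac23(L-\ln2),\\
\kappa(1)&=\tfrac32\nu+3+\sigma-3(L+\ln2),\qquad&\kappa'(1)&=\tfrac{11}4(\nu-1)-4(L-\ln2).
\end{aligned}\tag{30}
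$$

We set $\mu=1$ GeV and $a_s=0.2$, which corresponds to $\alpha_s=0.47$. As in Ref. [9], $\langle\bar qq\rangle=-(0.23\ {\rm GeV})^3$, $\langle\alpha_sGG\rangle=0.04\ {\rm GeV}^4$ and $m_0^2=0.8\ {\rm GeV}^2$. The integrals are incomplete gamma functions and their derivatives.

As an example, take $j_1$ with $\omega_c=2.2$ GeV and $T=0.55$ GeV. The weighted means of the logarithms are $\bar L_5=1.088$ and $\bar L_6=1.201$. In units of $10^{-5}$ times the appropriate power of GeV, at $y=1$,

$$
I=22.25,\quad I'=-25.72,\quad J=13.85,\quad J'=-7.69,\quad\bar\Lambda I=17.41 .
$$

This gives $\bar\Lambda=0.78$ GeV and $\chi'(1)=-0.48$.

Further values are listed in Table 2. The recoil-independent factor $Z=1+a_se(1,\bar L_5)$ is large, between 2.5 and 3.2. To probe higher orders, we also extract $Z$ from all perturbative terms and expand the remainder to first order in $a_s$. This variant is denoted NLO\*.

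**Table 2.** The slope of $\chi$ and its value at maximal recoil.

| $\omega_c,\ T$ (GeV) | current | $\chi'(1)$: LO | NLO | NLO\* | $\chi(1.43)$: LO | NLO | NLO\* |
|---|---|---|---|---|---|---|---|
| 2.2, 0.55 | $j_1$ | −0.34 | −0.48 | −0.50 | −0.09 | −0.11 | −0.11 |
| | $j_2$ | −0.06 | −0.23 | −0.27 | −0.03 | −0.05 | −0.06 |
| 2.4, 0.40 | $j_1$ | −0.42 | −0.53 | −0.56 | −0.10 | −0.12 | −0.12 |
| | $j_2$ | −0.25 | −0.37 | −0.41 | −0.09 | −0.09 | −0.10 |
| 4.0, 1.00 | $j_1$ | −0.53 | −0.59 | −0.58 | −0.10 | −0.12 | −0.12 |
| | $j_2$ | −0.39 | −0.54 | −0.56 | −0.05 | −0.10 | −0.10 |

The first two points lie in the window of Ref. [9] and give $\bar\Lambda\simeq0.8$ GeV. The third lies in the window of Ref. [10]. It overestimates $\bar\Lambda$, but it shows the result when the condensates make up only 5% of $I(1)$.

Most of the shift from lowest order comes from $Z$, which raises the weight of the perturbative term. The remaining corrections change $\chi'(1)$ by at most about 0.07. Changing the finite subtraction at the sink by one unit in $\kappa$ moves $\chi'(1)$ by less than 0.02. We estimate

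$$
\chi'(1)=-0.4\pm0.2,\qquad\chi(1.43)=-0.09\pm0.04\qquad(\mu=1\ {\rm GeV}).\tag{31}
$$

The errors cover the spread of the next-to-leading order entries and have no statistical meaning.

In the semileptonic decay, $\chi$ enters the form factors through the replacement

$$
\xi\ \to\ \xi_{\rm eff}=\xi+\left(\frac{\bar\Lambda}{m_c}+\frac{\bar\Lambda}{m_b}\right)\chi .\tag{32}
$$

For $\bar\Lambda=0.79$ GeV, $m_c=1.44$ GeV and $m_b=4.83$ GeV, the bracket equals 0.71. The kinetic operator then raises $-\xi'_{\rm eff}(1)$ by $0.28\pm0.14$, and lowers $\xi_{\rm eff}$ at maximal recoil by 5 to 14%. The fitted slope of this combination has an error of only 0.08 [4]. A sum rule value of $\xi'(1)$ should therefore not be compared with the fit without including $\chi$.

In summary, we have obtained the complete $O(\alpha_s)$ correction to the perturbative term of the sum rule for $\chi(y)$, given by Eqs. (24), (25) and (28). It fixes the scale and scheme to which the sum rule refers, and Eq. (25) applies to mesons as well. Within the perturbative term, the large corrections mostly cancel in the ratio (7), as Ref. [9] expected. The resulting function is negative and steepens the decay spectrum appreciably.

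We close with a remark on the status of these results. Eq. (25) is exact at its order, whereas Eq. (31) also depends on duality and on the model for the quark condensate. We have not calculated the radiative corrections to the condensate terms. These terms supply 35 to 40% of $I(1)$ in the window of Ref. [9], so their corrections could offset part of the shift caused by $Z$. For the total rate, lattice QCD [2] remains the more accurate method.
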